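\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=.76,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\bS}{\mathbb S}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\finf}{f_\infty}
\newcommand{\rinf}{\rho_\infty}
\newcommand{\pinf}{\phi_\infty}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
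\DeclareMathOperator{\Lip}{Lip}

\title[Large solutions to Vlasov-Poisson-Fokker-Planck equations]
{Relaxation of large solutions to Vlasov-Poisson-Fokker-Planck equations:
arbitrary Debye lengths and the sharp constraint for evanescent collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Vlasov-Poisson-Fokker-Planck system on the two-dimensional torus, with an inhomogeneous background, mean free path $\tau$ and Debye length $\delta$. Herda and Rodrigues proved uniform exponential stability on bounded sets of a weighted $L^2$ space when $\delta$ is large compared with $\max(1,\tau^{7/15+\eps})$, and asked for the optimal constraint. We determine it. For bounded $\tau$, the diffusive limit included, every $\delta>0$ is admissible, whatever the size of the data. As $\tau\to\infty$ the condition $\delta\gtrsim\tau^{2/7}$ is sufficient, and for some smooth backgrounds it is necessary, because of trapped particles. We also prove that for every $\delta$ and every $\tau$ the free energy decays exponentially, at a rate proportional to $\min(\tau,\tau^{-1})$ and with constants independent of the initial data.
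\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On $\T^2=\R^2/\Z^2$, the distribution function $f(t,x,v)\geq0$ of charged particles in contact with a thermal bath and a fixed neutralizing background solves
\begin{equation}\label{VPFP}
\left\{\begin{aligned}
&\pa_tf+v\cdot\nabla_xf-\nabla_x\phi\cdot\nabla_vf=\frac1\tau\dv_v(vf+\nabla_vf),\\
&-\delta^2\Delta_x\phi=\rho-\rho_*,\qquad \rho=\int_{\R^2}f\,dv,\qquad f(0)=f_0 .
\end{aligned}\right.
\end{equation}
Here $\tau>0$ is the mean free path and $\delta>0$ the Debye length. Throughout, $\rho_*\in W^{1,p}(\T^2)$ for some $2<p<\infty$, and both $\rho_*$ and $f_0$ have integral one. With $M(v)=(2\pi)^{-1}e^{-|v|^2/2}$, the equilibrium is
\begin{equation}\label{PB}
\finf=\rinf M,\qquad \rinf=e^{-\pinf},\qquad -\delta^2\Delta\pinf=e^{-\pinf}-\rho_* .
\end{equation}
We write $\|f\|_{L^2(M^{-1})}^2=\iint f^2M^{-1}$. A distributional solution is called \emph{strong} if it is continuous in time with values in $L^2(M^{-1})$ and if $\nabla\phi\in L^2_tL^\infty_x$ on compact time intervals. Let
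\[
\cB_R=\Big\{f_0\geq0\ :\ \iint f_0=1,\ \ \|f_0-\finf\|_{L^2(M^{-1})}\leq R\Big\},
\qquad \lambda=\min(\tau,\tau^{-1}).
\]
We want to know for which $(\tau,\delta)$ one has, with constants $K$ and $\theta$ independent of these parameters,
\begin{equation}\label{stab}
\|f(t)-g(t)\|_{L^2(M^{-1})}\leq K e^{-\theta\lambda t}\|f_0-g_0\|_{L^2(M^{-1})}
\quad\text{for all }t\geq0,\ \ f_0,g_0\in\cB_R .
\end{equation}
The choice $g_0=\finf$ gives exponential convergence to equilibrium.

Herda and Rodrigues \cite{HR} proved \eqref{stab}, for $R\geq1$, when $\delta$ exceeds a large multiple of $R^{1/2}\max(1,\tau^{7/15+\eps})$. (Their balls are centered at $0$, which makes no difference since $\finf$ is bounded uniformly in $\delta$.) They singled out the optimality of this constraint as the main question left open.

For large data, convergence without a rate goes back to Bouchut and Dolbeault \cite{BD}. Exponential rates are known for weak coupling, by H\'erau and Thomann \cite{HT} and \cite{HR}, and near equilibrium, starting with Hwang and Jang \cite{HJ}. With a confining potential, Addala, Dolbeault, Li and Tayeb \cite{ADLT} treated the linearized system for arbitrary coupling, uniformly in the diffusive limit, as well as the nonlinear system in dimension one. Gervais and Herda \cite{GH} allow any Debye length in dimension three, for data close to equilibrium. Blaustein \cite{Bl} obtained strong diffusive limits for large data on finite time intervals. In dimension two we know of no earlier rate that holds when both the data and the coupling are large.

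For $\tau\to\infty$, sharper results concern $\rho_*\equiv1$ and fixed $\delta$. The Maxwellian is then stable under perturbations of size $\tau^{-1/3}$ in high Sobolev norms (Bedrossian \cite{Be}), and of size $\tau^{-1/2}$ in polynomially weighted $L^2$ (Zhao and Zi \cite{ZZ}, who also show that this exponent is sharp).

\subsection*{Main results}

Our first result holds in all regimes at once. It concerns the free energy
\[
\cF(f)=\iint f\log\frac f{\finf}+\frac{\delta^2}2\int|\nabla(\phi-\pinf)|^2 .
\]

\begin{theorem}[Free energy; all $\tau$]\label{t:free}
For any $\delta_0>0$ there exists $\theta>0$, depending only on $\delta_0$ and $\rho_*$, with the following property. For any $\tau>0$, any $\delta\geq\delta_0$ and any probability density $f_0\in L^2(M^{-1})$, System~\eqref{VPFP} has a unique global strong solution, and
\[
\cF(f(t))\leq3\,e^{-\theta\lambda t}\,\cF(f_0),\qquad t\geq0 .
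\]
\end{theorem}

The second one removes the constraint of \cite{HR} when $\tau$ is bounded.

\begin{theorem}[Diffusive regime; $\tau\lesssim1$]\label{t:diff}
For any $\delta_0>0$ there exists $\theta>0$, and for any $\tau_0>0$ and $R>0$ there then exists $K$, such that \eqref{stab} holds for all $\tau\leq\tau_0$ and all $\delta\geq\delta_0$.
\end{theorem}

Since $\tau_0$ and $\delta_0$ are arbitrary, every solution from Theorem~\ref{t:free} converges exponentially fast in $L^2(M^{-1})$, at rate $\theta\lambda$. The last two theorems say when $K$ remains bounded as $\tau\to\infty$.

\begin{theorem}[Evanescent collisions; $\tau\gtrsim1$]\label{t:evan}
There exist $K,\theta>0$, depending only on $\rho_*$, such that \eqref{stab} holds whenever $R\geq1$, $\tau\geq1$ and
\[
\delta\geq K\max\big(R^{1/2}\tau^{1/4},\,R^{2/7}\tau^{2/7}\big).
\]
If $\rho_*\equiv1$, the condition $\delta\geq KR^{1/2}\tau^{1/4}$ is sufficient.
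\end{theorem}

Let $\Lip_R(\tau,\delta)$ be the smallest $K$ for which \eqref{stab} holds with $\theta=0$.

\begin{theorem}[Optimality]\label{t:sharp}
Let $\rho_*$ be smooth and depend on $x_1$ only. Let $R,\delta_0>0$, and consider a sequence of parameters $(\tau,\delta)$ with $\delta\geq\delta_0$. Then $\Lip_R(\tau,\delta)\to\infty$ in each of the following cases:
\begin{itemize}
\item[\bf(i).] $\delta\,\tau^{-1/4}\to0$;
\item[\bf(ii).] $\delta\,\tau^{-2/7}\to0$, and $\rho_*$ is even and equal to $2$ for $|x_1|\leq1/8$.
\end{itemize}
\end{theorem}

Thus the exponent $7/15+\eps$ is to be replaced by exactly $2/7$, with no logarithmic correction. The exponent $1/4$ of the homogeneous case corresponds to the threshold of \cite{ZZ}, since the nonlinearity has size $R\delta^{-2}$. What is new here is that an inhomogeneous background changes the answer, even though its field is only $O(\delta^{-2})$.

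The form of $\lambda$ cannot be improved. Indeed, with $j=\int vf\,dv$, one has $\int j(t)=e^{-t/\tau}\int j(0)$ when $\rho_*\equiv1$. Also $\int_0^t\|j\|_{L^1}\leq(t\tau\cF(f_0))^{1/2}$ by \eqref{diss} and \eqref{jS} below, so the density hardly moves for $t\ll1/\tau$.

\subsection*{Perspectives}
Theorem~\ref{t:sharp} is about the dependence on initial data. We do not know whether the special case $g_0=\finf$ of \eqref{stab} holds with $K$ independent of $\tau$ when $\delta\ll\tau^{2/7}$; Theorem~\ref{t:free} shows that its counterpart in free energy does. One step in the proof of Theorem~\ref{t:free} is by compactness, so we obtain no information on the constants as $\delta_0\to0$. Finally, our proofs use the dimension two in several places.

\subsection*{Outline}
Section~\ref{s:strat} fixes notation and describes the method. Section~\ref{s:frozen} contains the linear estimates and the local theory. The decay of the free energy is obtained in Section~\ref{s:free}, and the proofs of Theorems~\ref{t:free} and~\ref{t:diff} are completed in Section~\ref{s:diff}. Theorems~\ref{t:evan} and~\ref{t:sharp} are proved in Section~\ref{s:evan}.

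\section{Strategy}\label{s:strat}

Unless stated otherwise, $\delta\geq\delta_0$, and positive constants $c,C$ depend only on $\delta_0$, $p$ and a bound for $\|\rho_*\|_{W^{1,p}}$. Unweighted Lebesgue norms are denoted $\|\cdot\|_q$.

By \cite[Section~3]{HR}, \eqref{PB} has a unique solution in $H^1$, and it satisfies $\int\rinf=1$ and $\|\rinf\|_\infty\leq\|\rho_*\|_\infty$. In particular $\pinf$ vanishes somewhere, and elliptic regularity, used twice, gives
\begin{equation}\label{phi}
\|\pinf\|_{W^{3,p}}\leq C\delta^{-2}.
\end{equation}
So $\pinf$ stays in a compact subset of $C^2$, and $c\leq\rinf\leq C$.

Let $\sK$ be the kernel of $\nabla\Delta^{-1}$ on $\T^2$. It is odd, and $\sK(z)=z/(2\pi|z|^2)+O(1)$ on $[-\frac12,\frac12]^2$. The Cauchy-Schwarz inequality on Fourier series gives, for any $\Lambda\geq2$,
\begin{equation}\label{Poisson}
\|\sK*n\|_\infty^2\leq C\|n\|_2\|n\|_{H^{1/2}},\qquad
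\|\sK*n\|_\infty^2\leq C\|n\|_2^2\log\Lambda+C\Lambda^{-1}\|n\|_{H^{1/2}}^2 .
\end{equation}

Let $\|\cdot\|$ be the norm of $\cH=L^2(dx\,Mdv)$, and set
\[
A=\nabla_v,\qquad A^*=v-\nabla_v,\qquad B=v\cdot\nabla_x-\nabla\pinf\cdot\nabla_v,\qquad \sP w=\int wM\,dv .
\]
For $w\in\cH$ we put $n_w=\rinf\sP w$ and $E_w=\delta^{-2}\sK*n_w$. Consider the equation
\begin{equation}\label{frozen}
\pa_tw+Bw+\frac1\tau A^*\cdot Aw-E_w\cdot v=A^*\cdot G,\qquad \iint w\finf=0 .
\end{equation}
If $f=\finf(1+h)$ and $g=\finf(1+h')$ solve \eqref{VPFP}, then \eqref{frozen} holds for
\begin{equation}\label{sources}
(w,G)=(h,E_hh)\qquad\text{and for}\qquad(w,G)=(h-h',\,E_hw+E_wh').
\end{equation}
When a single solution is considered we write $n=\rho-\rinf$, $\be=\sK*n$ and $E=E_h=\delta^{-2}\be$. The moments $j=\int vf\,dv$ and $\bS=\int(v\otimes v-\Id)f\,dv$ satisfy
\begin{equation}\label{moments}
\pa_tn+\dv j=0,\qquad \pa_tj+\frac j\tau+\dv\bS+\cN(n)=0,
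\end{equation}
where the force imbalance $\cN(n)=\nabla\rho+\rho\nabla\phi$ may be written
\begin{equation}\label{N}
\cN(n)=\nabla n+n\nabla\pinf-\delta^{-2}\rinf\be-\delta^{-2}\dv\big(\be\otimes\be-\tfrac12|\be|^2\Id\big).
\end{equation}

To prove Theorem~\ref{t:free} we add two correctors to $\cF$. The first pairs $j$ with the optimal displacement from $\rho$ to $\rinf$. It was introduced by Lu \cite{Lu} for the linear equation with a convex potential, and used by Li and Lu \cite{LL} for semiconvex ones. We show that it controls more than the entropy of $\rho$, and that the singular part of the repulsive force has a good sign. Both observations are in the spirit of Serre's compensated integrability \cite{Se}. The remaining error is not small, but it is compact. The second corrector, built from $\cN$, removes it.

Theorem~\ref{t:diff} then reduces to a bound on $\tau\int_0^\infty\|E\|_\infty^2$. This comes from repulsivity when $\tau$ is very small, and otherwise from an $L^1$--$L^\infty$ estimate which is quadratic in the force.

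Theorem~\ref{t:evan} rests on a space-time estimate for $n_w$, in which the background field costs a factor $1+\tau\delta^{-3}$. This factor is due to the particles trapped by $\pinf$, which have velocities $O(\delta^{-1})$. The solutions in Theorem~\ref{t:sharp}(ii) are made of such particles.

\section{Frozen equations}\label{s:frozen}

We start with an averaging lemma. The duality argument is that of Kato's theory of smooth operators \cite{Ka}; the same gain of half a derivative is used in \cite{ZZ}.

\begin{lemma}\label{l:aver}
Let $\mu>0$ and $T_\mu=\max(\mu,\mu^{-1/3})$. For $u_0\in\cH$ and $G,S\in L^2(0,T;\cH)$, the solution of
$\pa_tu+v\cdot\nabla_xu+\mu A^*\cdot Au=A^*\cdot G+S$, $u(0)=u_0$,
satisfies, with a universal constant,
\[
\int_0^T\|\sP u\|_{\dot H^{1/2}}^2\leq C\max(1,\mu)\Big(\|u_0\|^2+\frac1\mu\int_0^T\|G\|^2+T_\mu\int_0^T\|S\|^2\Big).
\]
\end{lemma}

\begin{proof}
We work in $L^2(Mdv)$ at a fixed frequency $k\in2\pi\Z^2\setminus\{0\}$, with $L_k=ik\cdot v+\mu A^*\cdot A$. Let $V$ be the Ornstein-Uhlenbeck process generated by $-\mu A^*\cdot A$, and $X_t=\int_0^tV_s\,ds$. Then $e^{-tL_k}\varphi(v)=\mathbf E[e^{-ik\cdot X_t}\varphi(V_t)\,|\,V_0=v]$. For the stationary process, each component of the Gaussian vector $X_t$ has variance $2\mu^{-2}(\mu t-1+e^{-\mu t})$, and conditional variance $2\mu^{-2}(\mu t-2\tanh(\mu t/2))$ given $(V_0,V_t)$. Hence
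\[
0\leq\kappa(t):=\langle e^{-tL_k}1,1\rangle\leq e^{-c|k|^2\min(t^2,t/\mu)},\qquad
\|e^{-tL_k}\|\leq e^{-c|k|^2\min(\mu t^3,t/\mu)} .
\]
In particular $\gamma:=\int_0^\infty\kappa\leq C\max(1,\mu)/|k|$ and $\|e^{-T_\mu L_k}\|\leq e^{-c}$.

Given a scalar $a\in L^2(0,T)$, extended by zero, let $\varphi(t)=\int_t^Ta(s)e^{-(s-t)L_k^*}1\,ds$. The energy identity and Young's inequality yield
\[
\frac12\|\varphi(t)\|^2+\mu\int_t^T\|A\varphi\|^2=\operatorname{Re}\int_t^T\!\!\int_s^T\kappa(s'-s)a(s')\overline{a(s)}\,ds'ds\leq\gamma\int_t^T|a|^2 .
\]
Applying this to the restrictions of $a$ to intervals of length $T_\mu$, and using the decay of the semigroup, we get
\[
\|\varphi(t)\|\leq\sqrt{2\gamma}\sum_{l\geq0}e^{-cl}\|a\|_{L^2(t+lT_\mu,\,t+(l+1)T_\mu)},\qquad\text{so}\quad
\int_0^T\|\varphi\|^2\leq C\gamma T_\mu\int_0^T|a|^2 .
\]
Now $\int_0^T\sP\hat u_k\,\bar a=\langle\hat u_k(0),\varphi(0)\rangle+\int_0^T(\langle\hat G_k,A\varphi\rangle+\langle\hat S_k,\varphi\rangle)$. Taking the supremum over $a$ bounds $\int_0^T|\sP\hat u_k|^2$. It remains to multiply by $|k|$ and sum.
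\end{proof}

\begin{proposition}\label{p:lin}
There exist $\theta,C>0$ such that the following holds for all $\tau>0$, $\delta\geq\delta_0$ and $\alpha\in[0,\theta\lambda]$. If $w$ solves \eqref{frozen} and
\[
Y_w(t)=\|w(0)\|^2+\tau\int_0^te^{2\alpha s}\|G\|^2ds,
\]
then
\begin{align}
e^{2\alpha t}\|w(t)\|^2+\int_0^te^{2\alpha s}\Big(\lambda\|w\|^2+\frac1\tau\|Aw\|^2\Big)ds&\leq CY_w(t),\label{lin1}\\
\int_0^te^{2\alpha s}\|n_w\|_{H^{1/2}}^2ds&\leq C\Big(1+\frac1\tau+\frac\tau{\delta^3}\Big)Y_w(t).\label{lin2}
\end{align}
If $\rho_*\equiv1$, $\tau\geq1$ and $\delta\geq C\tau^{1/4}$, the term $\tau/\delta^3$ may be omitted.
\end{proposition}

\begin{proof}
For \eqref{lin1} we follow \cite{DMS,ADLT}. Let $n,j,\bS$ be the moments of $w\finf$. By the Gaussian Poincar\'e inequality, $\|j\|_2+\|\bS\|_2\leq C\|Aw\|$ and $\|w\|\leq C(\|n\|_2+\|Aw\|)$. The energy $\mathcal E=\frac12\iint w^2\finf+\frac{\delta^2}2\|E_w\|_2^2$ is equivalent to $\|w\|^2$, and
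\[
\ddt\mathcal E=\iint\Big(G-\frac1\tau Aw\Big)\cdot Aw\,\finf\leq-\frac c\tau\|Aw\|^2+C\tau\|G\|^2 .
\]
Moreover $\pa_tn+\dv j=0$ and $\pa_tj+j/\tau+\dv\bS+\rinf\nabla(n/\rinf)=\rinf(E_w+\sP G)$. Let $\zeta$ be the mean-free solution of $-\dv(\rinf\nabla\zeta)=n$. Then $\|\zeta\|_{H^2}\leq C\|n\|_2$ and $\|\nabla\pa_t\zeta\|_2\leq C\|j\|_2$, so
\begin{align*}
\ddt\int j\cdot\nabla\zeta&=-\int\frac{n^2}{\rinf}-\delta^2\|E_w\|_2^2+\int\Big[\bS:\nabla^2\zeta+\Big(\rinf\sP G-\frac j\tau\Big)\cdot\nabla\zeta+j\cdot\nabla\pa_t\zeta\Big]\\
&\leq-c\|n\|_2^2+C(1+\tau^{-2})\|Aw\|^2+C\|G\|^2 .
\end{align*}
Note that $\lambda\leq\min(1,\tau)$ and $\lambda(1+\tau^{-2})\leq2/\tau$. Therefore, for a small constant $\eps$, the functional $\mathcal E+\eps\lambda\int j\cdot\nabla\zeta$ is equivalent to $\|w\|^2$, and its derivative is at most $-c(\lambda\|w\|^2+\tau^{-1}\|Aw\|^2)+C\tau\|G\|^2$. This gives \eqref{lin1}.

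For \eqref{lin2} we raise the collision frequency artificially to $\mu=\max(\tau^{-1},\delta^{-3})$. With tildes denoting multiplication by $e^{\alpha t}$,
\[
\pa_t\tilde w+v\cdot\nabla_x\tilde w+\mu A^*\cdot A\tilde w
=A^*\cdot\big(\tilde G+\tilde E_w+(\mu-\tau^{-1})A\tilde w\big)+\nabla\pinf\cdot A\tilde w+\alpha\tilde w .
\]
Since $n=\rinf\sP w$ has mean zero, $\|n\|_{H^{1/2}}\leq C\|\sP w\|_{\dot H^{1/2}}$. The choice of $\mu$ ensures $T_\mu\delta^{-4}\leq C\mu$ and $T_\mu\lambda\leq C$. Thus Lemma~\ref{l:aver}, \eqref{phi} and \eqref{lin1} give
\begin{align*}
\int_0^t\|\tilde n\|_{H^{1/2}}^2&\leq C\max(1,\mu)\Big(Y_w+\int_0^t\Big[\mu\|A\tilde w\|^2+\lambda\|\tilde w\|^2+\frac{\|\tilde n\|_2^2}{\mu\delta^4}\Big]\Big)\\
&\leq C\max(1,\mu)\,\mu\tau\,Y_w+\frac C\delta\int_0^t\|\tilde n\|_2^2 .
\end{align*}
We have $\max(1,\mu)\mu\tau\leq C(1+\tau^{-1}+\tau\delta^{-3})$. If $\delta$ is larger than some constant, the last integral is absorbed. Otherwise it is at most $CY_w/\lambda\leq C(\tau^{-1}+\tau\delta^{-3})Y_w$ by \eqref{lin1}.

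If $\rho_*\equiv1$ then $\pinf=0$, and we take $\mu=1/\tau\leq1$ instead. The bound becomes $CY_w+C\tau\delta^{-4}\int_0^t\|\tilde n\|_2^2$, whose last term is absorbed when $\tau\delta^{-4}$ is small.
\end{proof}

\subsection*{Local solutions}
The function $u=f/M$ solves the equation of Lemma~\ref{l:aver} with $\mu=1/\tau$, $S=0$ and $G=Fu$, where $F=-\nabla\phi=\delta^{-2}\sK*(\sP u-\rho_*)$. For $T\leq1$ let $\|u\|_X=\sup_{[0,T]}\|u\|+\|\sP u\|_{L^2(0,T;H^{1/2})}$. The energy estimate, the lemma and \eqref{Poisson} give
\[
\|u\|_X\leq C_\tau\big(\|u_0\|+\|G\|_{L^2\cH}\big),\qquad
\|F\|_{L^2L^\infty}\leq CT^{1/4}\big(\|u\|_X+\|\rho_*\|_{H^1}\big).
\]
By the contraction principle there is a unique maximal strong solution, defined on some $[0,T_*)$. For $\|u_0\|$ bounded and $\tau$ in a compact subset of $(0,\infty)$, there is a uniform time $t_0\leq1$ such that $T_*>t_0$ and such that $\|u\|_X$ and $\|F\|_{L^2L^\infty}$ are uniformly bounded on $[0,t_0]$. So a solution that stays bounded in $\cH$ is global. The fixed point map being polynomial, $u\in X$ depends smoothly on $(u_0,\rho_*)\in\cH\times H^1$.

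We call a solution \emph{regular} if $\rho_*$ is smooth, $u_0$ is bounded with all its derivatives, and $\inf u_0>0$. Smooth dependence, applied to the translates in $x$ of $(u_0,\rho_*)$, then shows that $F\in C([0,T_*);C^\infty(\T^2))$. So $f$ solves a linear kinetic Fokker-Planck equation with a smooth force. It is therefore smooth and, with its derivatives, rapidly decreasing in $v$. The maximum principle for $fe^\phi/M$, whose equation has the bounded zeroth-order coefficient $\pa_t\phi$, bounds $f/M$ above and away from zero locally in time. This justifies the computations of the next two sections.

\section{Decay of the free energy}\label{s:free}

In this section we prove the estimate of Theorem~\ref{t:free} for a regular solution, on $[0,T_*)$. Set
\[
H=\int\rho\log\frac\rho{\rinf},\qquad D=H+\|n\|_{8/7}^2,\qquad
\iota=\int\frac{|\nabla_vf+vf|^2}f\,dv,\qquad I=\int\iota\,dx .
\]
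We have $\cF=\iint f\log\frac f{\rho M}+H+\frac1{2\delta^2}\|\be\|_2^2$. The first term lies between $\frac12\int|j|^2/\rho$ and, by the Gaussian logarithmic Sobolev inequality, $I/2$. Since $L^{8/7}\subset H^{-1}$, this and the usual entropy identity give
\begin{equation}\label{diss}
\ddt\cF=-\frac I\tau,\qquad \cF\leq C(I+D).
\end{equation}
Define the mean velocity $u$ and the covariance $\Theta$ by $j=\rho u$ and $\int v\otimes vf\,dv=\rho(u\otimes u+\Theta)$. Expanding the square in $\iota$ and using the Cram\'er-Rao inequality $\int|\nabla_vf|^2/f\,dv\geq\rho\tr\Theta^{-1}$, we find
\begin{equation}\label{CR}
\iota\geq\rho\big(|u|^2+\tr(\Theta+\Theta^{-1}-2\Id)\big).
\end{equation}
If $s>0$ and $d=s+s^{-1}-2$, then $|s-1|\leq d+\sqrt d$. As $\bS=\rho(u\otimes u+\Theta-\Id)$, it follows that
\begin{equation}\label{jS}
\|j\|_1^2\leq\int\rho|u|^2\leq\min(I,2\cF),\qquad \|\bS\|_1\leq C(\sqrt I+I).
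\end{equation}

\subsection{The transport corrector}
The densities $\rho(t)$ and $\rinf$ are smooth and positive. By \cite{CE}, the optimal map from $\rho(t)$ to $\rinf$ for the squared distance on $\T^2$ has the form $T(x)=x-b(x)$, with $b=\nabla\chi$ for a smooth periodic $\chi$, and
\[
|b|\leq1,\qquad \nabla T>0,\qquad J:=\det\nabla T=\rho/\rinf(T).
\]
The linearization of $\chi\mapsto\rinf(T)\det\nabla T$ is $-\dv(\rho(\nabla T)^{-1}\nabla\,\cdot\,)$, which is invertible on mean-free functions. By the implicit function theorem $b$ is smooth in time, and
\begin{equation}\label{MA}
\pa_t\rho+\dv\big(\rho(\nabla T)^{-1}\pa_tb\big)=0 .
\end{equation}
Because $c\leq\rinf\leq C$, the Wasserstein distance $W=(\int\rho|b|^2)^{1/2}$ satisfies Talagrand's inequality \cite{OV} and the $H^{-1}$ comparison of \cite{Pe}:
\begin{equation}\label{W}
W^2\leq CH,\qquad W\leq C\|n\|_{H^{-1}} .
\end{equation}
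We also need the standard bound
\begin{equation}\label{binf}
\|b\|_\infty^4\leq CW^2 .
\end{equation}
To see it, write $T^{-1}(y)=y+b'(y)$ and take $y_0$ with $|b'(y_0)|=\|b\|_\infty=:r$. Monotonicity gives $b'(y_0+z)\cdot z\geq b'(y_0)\cdot z-|z|^2$. So $|b'(y_0+z)|\geq r/4$ on the sector $\{|z|\leq r/4,\ b'(y_0)\cdot z\geq r|z|/2\}$. Since $W^2=\int\rinf|b'|^2$, \eqref{binf} follows.

\begin{lemma}\label{l:force}
For any $\eta>0$ there is $C_\eta$ such that $\int\rho E\cdot b\leq\eta D+C_\eta\|n\|_{H^{-1}}^2$.
\end{lemma}

\begin{proof}
Write $n=n_+-n_-$ and $\rho=\min(\rho,\rinf)+n_+$. The bounded part of $\rho$ contributes at most $C\|E\|_2W\leq C\|n\|_{H^{-1}}^2$. Next, $n_-\leq C$, $\|n_-\|_2^2\leq CH$ and $\|n_+\|_1\leq1$. Therefore $\|\sK*n_-\|_\infty\leq C$, $\|\sK*n_-\|_8\leq C\sqrt H$, and
\[
\Big|\int n_+(\sK*n_-)\cdot b\Big|\leq C\min(1,\|b\|_\infty D).
\]
Monotonicity of $T$ means $z\cdot(b(y+z)-b(y))\leq|z|^2$. For $z\in[-\frac12,\frac12]^2$ this gives the one-sided bound
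\[
\sK(z)\cdot\big(b(y+z)-b(y)\big)\leq C\min\Big(1,\frac{\|b\|_\infty}{|z|}\Big)\leq C\|b\|_\infty^{1/4}|z|^{-1/4}.
\]
Using that $\sK$ is odd, and Young's inequality with $|z|^{-1/4}\in L^4$, we obtain
\begin{align*}
\int n_+(\sK*n_+)\cdot b&=\frac12\iint n_+(y+z)n_+(y)\,\sK(z)\cdot\big(b(y+z)-b(y)\big)\,dy\,dz\\
&\leq C\min(1,\|b\|_\infty^{1/4}D).
\end{align*}
Thus $\int n_+E\cdot b\leq C\min(1,\|b\|_\infty^{1/4}D)$. If $C\|b\|_\infty^{1/4}\leq\eta$ this is at most $\eta D$. Otherwise $1\leq C_\eta\|n\|_{H^{-1}}^2$ by \eqref{binf} and \eqref{W}.
\end{proof}

\begin{lemma}\label{l:C1}
The corrector $\cC_1=\int j\cdot b$ satisfies $|\cC_1|\leq C\min(\cF,\sqrt{ID})$ and
\[
\ddt\cC_1+\frac1\tau\cC_1\leq-cD+C\|n\|_{H^{-1}}^2+CI .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{jS} and \eqref{W}. By the momentum equation,
\begin{equation}\label{dC1}
\ddt\cC_1+\frac1\tau\cC_1=\int\rho\big(u\cdot\pa_tb+u\otimes u:\nabla b\big)+\int\rho\big(\Theta:\nabla b-\nabla\pinf\cdot b\big)+\int\rho E\cdot b .
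\end{equation}
Let $z=(\nabla T)^{-1}\pa_tb$. By \eqref{MA}, $\dv(\rho(u-z))=0$. Testing with $\pa_t\chi$ gives $\int\rho\,u\cdot\nabla Tz=\int\rho\,z\cdot\nabla Tz$. By the Cauchy-Schwarz inequality this number is at most $\int\rho\,u\cdot\nabla Tu$. Since $\nabla T+\nabla b=\Id$, the first integral in \eqref{dC1} is at most $\int\rho|u|^2\leq I$.

For the second integral set $\vartheta=\sqrt{\det\Theta}$ and $\ell=\vartheta\sqrt J-1-\log(\vartheta\sqrt J)\geq0$. We have $\tr(\Theta\nabla T)\geq2\vartheta\sqrt J$. Hence, by \eqref{CR} and $-\log s\leq s^{-1}-1$,
\[
\Theta:\nabla b\leq(\tr\Theta-2-\log\det\Theta)-\log J-2\ell\leq\frac\iota\rho-\log J-2\ell .
\]
Moreover $\log J=\log(\rho/\rinf)+\pinf(x-b)-\pinf(x)$. By Taylor's formula the second integral is therefore at most
\[
I+CW^2-H-2\int\rho\ell .
\]

The term $\ell$ provides extra integrability. We have $\vartheta\sqrt J\leq2\ell+2$, and $2/\vartheta\leq\tr\Theta^{-1}\leq4+\iota/\rho$ by \eqref{CR}. So
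\[
J^{1/4}\leq\tfrac12\big(\vartheta\sqrt J+\vartheta^{-1}\big)\leq\ell+2+\frac\iota{4\rho}.
\]
On $\Omega=\{\rho\geq256\|\rinf\|_\infty\}$ we have $J^{1/4}\geq4$, hence $\rho^{5/4}\leq C\rho J^{1/4}\leq C(\rho\ell+\iota)$. By interpolation,
\[
\|n1_\Omega\|_{8/7}^2\leq\|\rho\|_1^{3/4}\int_\Omega\rho^{5/4}\leq C\int\rho\ell+CI .
\]
Outside $\Omega$ the density is bounded, so $\int_{\Omega^c}n^2\leq CH$. Thus $H+2\int\rho\ell\geq cD-CI$. We conclude with \eqref{W} and Lemma~\ref{l:force}.
\end{proof}

\subsection{The low-frequency corrector}
Let $n=\rho-\rinf$, where $\rho$ is any probability density in $L^{8/7}$. Then $\|n\|_1\leq2$. The embedding $L^{16/15}\subset H^{-7/8}$ and the inequality $\|n\|_{16/15}^2\leq\|n\|_1\|n\|_{8/7}$ give
\begin{equation}\label{emb}
\|n\|_{H^{-7/8}}+\|n\|_{H^{-7/8}}^2\leq C\|n\|_{8/7}.
\end{equation}
Formula \eqref{N} defines $\cN$ on mean-free elements of $H^{-1}$. Since $L^1\subset H^{-2}$,
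\begin{equation}\label{Nlip}
\|\cN(n)-\cN(n')\|_{H^{-3}}\leq C\big(1+\|n\|_{H^{-1}}+\|n'\|_{H^{-1}}\big)\|n-n'\|_{H^{-1}} .
\end{equation}

\begin{lemma}\label{l:comp}
For any $\eta>0$ there is $C_\eta$ such that, for all $n$ as above,
\[
\|n\|_{H^{-1}}\leq\eta\|n\|_{8/7}+C_\eta\|\cN(n)\|_{H^{-3}} .
\]
\end{lemma}

\begin{proof}
Otherwise there are sequences of parameters $\delta_i\geq\delta_0$, of backgrounds bounded in $W^{1,p}$, and of functions $n_i$, such that
\[
a_i:=\|n_i\|_{H^{-1}}>\eta\|n_i\|_{8/7}+i\|\cN_i(n_i)\|_{H^{-3}} .
\]
By \eqref{emb}, $a_i\leq C/\eta$. After extraction, $a_i\to a\geq0$, $\delta_i^{-2}\to\eps\geq0$, the equilibrium potentials converge in $C^2$ to some $\pinf$, and $n_i/a_i$ converges to some $m$ weakly in $L^{8/7}$ and strongly in $H^{-1}$. Thus $\int m=0$ and $\|m\|_{H^{-1}}=1$. With $\rinf=e^{-\pinf}$ and $\be=\sK*m=-\nabla\Psi$, passing to the limit in $\cN_i(n_i)/a_i$ gives
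\begin{equation}\label{limit}
\nabla m+m\nabla\pinf-\eps\rinf\be-a\eps\dv\big(\be\otimes\be-\tfrac12|\be|^2\Id\big)=0 .
\end{equation}
Suppose $m\in L^r$ with $1<r<2$. Then $\be\otimes\be\in L^{r_1}$ with $1/r_1=2/r-1$, and \eqref{limit} gives $m\in L^{r_1}$ by the Calder\'on-Zygmund theorem. We thus pass from $L^{8/7}$ to $L^{4/3}$, to $L^2$, and then to every $L^r$ with $r<\infty$. Using \eqref{limit} again, $m\in C^1$.

If $a=0$, \eqref{limit} says that $m/\rinf+\eps\Psi$ is constant. Multiplying by $m$ gives $\int m^2/\rinf+\eps\|\be\|_2^2=0$. If $a>0$, the function $\rho=\rinf+am$ has mass one and solves $\nabla\rho+\rho\nabla(\pinf+a\eps\Psi)=0$. So $\rho>0$ and $\log(\rho/\rinf)+a\eps\Psi$ is constant, whence
\[
\int(\rho-\rinf)\log\frac\rho{\rinf}+a^2\eps\|\be\|_2^2=0 .
\]
In both cases $m=0$, a contradiction.
\end{proof}

Let $\Pi$ be the projection on frequencies $|k|\leq L$, and define
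\[
\beta=(1-\Delta)^{-3}\cN(\Pi n),\qquad \cC_2=\int j\cdot\beta .
\]
The field $\beta\in H^3\subset C^1$ is a quadratic polynomial, without constant term, in finitely many Fourier coefficients of $n$, and these are bounded. By Pinsker's inequality and the continuity equation,
\[
\|\beta\|_{C^1}\leq C_L\|n\|_1\leq C_L\min(1,\sqrt H),\qquad \|\pa_t\beta\|_\infty\leq C_L\|j\|_1 .
\]
In particular $|\cC_2|\leq C_L\min(\cF,\sqrt{ID})$. By \eqref{emb} and \eqref{Nlip}, $\|\cN(n)-\cN(\Pi n)\|_{H^{-3}}\leq CL^{-1/8}\|n\|_{8/7}$. So \eqref{moments}, \eqref{jS} and Young's inequality yield
\begin{equation}\label{dC2}
\begin{aligned}
\ddt\cC_2+\frac1\tau\cC_2&=-\langle\cN(n),\cN(\Pi n)\rangle_{H^{-3}}+\int\big(\bS:\nabla\beta+j\cdot\pa_t\beta\big)\\
&\leq-\tfrac12\|\cN(n)\|_{H^{-3}}^2+CL^{-1/4}D+C_LI ,
\end{aligned}
\end{equation}
where $C$ does not depend on $L$.

\subsection{The Lyapunov functional}
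By Lemmas~\ref{l:C1} and~\ref{l:comp} there is a constant $C_0$ such that
\[
\ddt\cC_1+\frac1\tau\cC_1\leq-cD+C_0\|\cN(n)\|_{H^{-3}}^2+CI .
\]
Set $\cC=\cC_1+2C_0\cC_2$ and fix $L$ large in \eqref{dC2}. Since $|\cC|\leq C\min(\cF,\sqrt{ID})$, we obtain
\[
\ddt\cC\leq-cD+C(1+\tau^{-2})I .
\]
For a small constant $\eps$, the functional $\mathcal L=\cF+\eps\lambda\cC$ lies between $\frac12\cF$ and $\frac32\cF$. By \eqref{diss},
\[
\ddt\mathcal L\leq-\frac I{2\tau}-c\eps\lambda D\leq-\theta\lambda\mathcal L .
\]
Therefore every regular solution satisfies
\begin{equation}\label{Fdecay}
\cF(f(t))\leq3e^{-\theta\lambda t}\cF(f_0),\qquad 0\leq t<T_* .
\end{equation}

\section{Strongly collisional regime}\label{s:diff}

In this section the constants $c,C$ may also depend on $R$ and $\tau_0$.

\begin{proposition}\label{p:field}
If $\tau\leq\tau_0$ and $\delta\geq\delta_0$, any regular solution starting in $\cB_R$ satisfies
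\[
\tau\int_0^{T_*}\|E\|_\infty^2\,dt\leq C .
\]
\end{proposition}

We prove this first for $\tau$ below some $\tau_1>0$, and then for $\tau\in[\tau_1,\tau_0]$.

\subsection{Small mean free paths}
Let $\tau\leq1$ and $Y=2+Y_h$, with $\alpha=0$. Proposition~\ref{p:lin} gives
\begin{equation}\label{Y}
\|h(t)\|^2+\frac1\tau\int_0^t\|Ah\|^2+\tau\int_0^t\|n\|_{H^{1/2}}^2\leq CY(t),\qquad Y'\leq C\tau\|E\|_\infty^2Y .
\end{equation}
We test the momentum equation \eqref{moments} with $\be$. Since $\int j\cdot\be=-\frac12\ddt\|\be\|_2^2$ and $\|\pa_t\be\|_2\leq\|j\|_2$,
\begin{align*}
\ddt\Big(\int j\cdot\be-\frac{\|\be\|_2^2}{2\tau}\Big)
&=\|n\|_2^2+\delta^{-2}\int\rho|\be|^2+\int\big(\bS:\nabla\be+j\cdot\pa_t\be-n\nabla\pinf\cdot\be\big)\\
&\geq\tfrac12\|n\|_2^2-C\|Ah\|^2-C\cF .
\end{align*}
Here the cubic term is nonnegative, and we used $\|\nabla\pinf\cdot\be\|_2^2\leq C\delta^{-4}\|\be\|_2^2\leq C\cF$. By \eqref{Fdecay}, $\tau\int_0^t\cF\leq C$. Integrating in time, we get
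\begin{equation}\label{nL2}
\tau\int_0^t\|n\|_2^2\leq C\big(1+\tau Y(t)\big).
\end{equation}
The second inequality in \eqref{Poisson}, with $\Lambda=Y(t)$, and \eqref{Y} give for $s\leq t$
\begin{equation}\label{log}
\log\frac{Y(t)}{Y(s)}\leq C\tau\int_s^t\|E\|_\infty^2\leq C_1\Big(\tau\int_s^t\|n\|_2^2\Big)\log Y(t)+C_1 .
\end{equation}
Assume that $\tau Y(T)\leq1$. By \eqref{nL2}, $[0,T]$ splits into a bounded number of intervals $[s,t]$ on which $C_1\tau\int_s^t\|n\|_2^2\leq\frac12$. On each of them $\log Y(t)\leq2\log Y(s)+2C_1$. Hence $Y(T)\leq Y_1$, for a constant $Y_1\geq2$ independent of $\tau$ and $T$ that also bounds $Y(0)$. If $\tau\leq\tau_1:=1/(2Y_1)$, continuity shows that $Y\leq Y_1$ on $[0,T_*)$. Then \eqref{nL2} and \eqref{log} prove the proposition in this range.

\subsection{Intermediate mean free paths}
Now let $\tau\in[\tau_1,\tau_0]$, and let $t_0\leq1$ be the local existence time for data in $\cB_R$. The next lemma combines Nash's frequency splitting \cite{Na} with a bounded Fourier multiplier, a familiar tool for enhanced dissipation (see for instance \cite{ZZ}). What matters for us is the exponent $2$.

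\begin{lemma}\label{l:Nash}
Let $N\geq1$, and let $F(t,x)$ be smooth with $\|F\|_{L^2(0,t_0;L^\infty)}\leq N$. Then the solutions of
$\pa_tg+v\cdot\nabla_xg+F\cdot\nabla_vg=\tau^{-1}\dv_v(vg+\nabla_vg)$
satisfy $\|g(t_0)\|_\infty\leq CN^2\|g(0)\|_1$.
\end{lemma}

\begin{proof}
We may assume that $g(0)$ is a Schwartz function with $\|g(0)\|_1=1$. For $0\leq s\leq t\leq t_0$,
\begin{equation}\label{basic}
\|g(t)\|_1\leq C,\qquad \|g(t)\|_2^2+\int_s^t\|\nabla_vg\|_2^2\leq C\|g(s)\|_2^2 .
\end{equation}
The Fourier transform $\hat g(t,k,\xi)$ in both variables solves
\[
\pa_t\hat g-k\cdot\nabla_\xi\hat g+\tau^{-1}(\xi\cdot\nabla_\xi+|\xi|^2)\hat g=-\widehat{F\cdot\nabla_vg}.
\]
For $L\geq1$ let $\mathsf m=\arctan\big(k\cdot\xi/(L|k|)\big)$, with $\mathsf m=0$ for $k=0$. Then $\mathsf m$ and $\xi\cdot\nabla_\xi\mathsf m$ are bounded, and $k\cdot\nabla_\xi\mathsf m\geq\frac{|k|}{2L}1_{|\xi|\leq L}$. Differentiating $\sum_k\int\mathsf m|\hat g|^2d\xi$ in time and using \eqref{basic}, we get
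\[
\int_s^t\sum_k\int_{|\xi|\leq L}\frac{|k|}L|\hat g|^2d\xi\leq CN\|g(s)\|_2^2 .
\]
We split $\int_s^t\|g\|_2^2$ into three regions. The region $|\xi|>L$ is estimated by \eqref{basic}, and the region $|\xi|\leq L$, $|k|>NL^3$ by the last inequality. On the rest we use $|\hat g|\leq C$. This gives
\[
(t-s)\|g(t)\|_2^2\leq C\int_s^t\|g\|_2^2\leq CL^{-2}\|g(s)\|_2^2+C(t-s)N^2L^8 .
\]
Take $s=t/2$, and $L^2$ a large multiple of $1/t$. Then $\|g(t)\|_2^2\leq2^{-5}\|g(t/2)\|_2^2+CN^2t^{-4}$, so $\sup_tt^4\|g(t)\|_2^2\leq CN^2$. Thus the evolution over $[0,t_0/2]$ maps $L^1$ to $L^2$ with norm at most $CN$.

In reversed time, the adjoint equation is $\pa_tg-v\cdot\nabla_xg-F\cdot\nabla_vg=\tau^{-1}(\Delta_vg-v\cdot\nabla_vg)$. It also satisfies \eqref{basic}, and the same proof applies with $-\mathsf m$. By duality the evolution over $[t_0/2,t_0]$ maps $L^2$ to $L^\infty$ with norm at most $CN$.
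\end{proof}

We apply the lemma with $F=-\nabla\phi$. By the local theory, $\|F\|_{L^2(0,t_0;L^\infty)}\leq N_0$ for a constant $N_0\geq2$. Hence $\|f(t_0)\|_\infty\leq C$. Fix $T\in[t_0,T_*)$ and let
\[
N=N_0+\sup_{t_0\leq t\leq T}\|F(t)\|_\infty .
\]
For $t\in[t_0,T]$, the maximum principle gives $\|f(t)\|_\infty\leq Ce^{2t/\tau_1}$. Alternatively, write $f(t-t_0)=\finf+(f(t-t_0)-\finf)$ and let both parts evolve by the linear equation with force $F$. We apply the maximum principle to the first part and Lemma~\ref{l:Nash} to the second, whose $L^1$ norm is at most $Ce^{-ct}$ by \eqref{Fdecay} and Pinsker's inequality. Altogether, for a constant $\eta\in(0,1)$,
\[
\|f(t)\|_\infty\leq C\min\big(e^{2t/\tau_1},\,1+N^2e^{-ct}\big)\leq CN^{2-2\eta}.
\]
Let $m_l=\iint|v|^lf$. The bound on $\cF$ gives $m_2\leq C$. Since $m_4(t_0)\leq C$ and $m_4'\leq4Nm_4^{3/4}+\tau^{-1}(16m_2-4m_4)$, we get $m_4\leq CN^4$ on $[t_0,T]$. The usual moment interpolations then give
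\[
\|\rho\|_2^2\leq C\|f\|_\infty m_2\leq CN^{2-2\eta},\qquad \|\rho\|_3^3\leq C\|f\|_\infty^2m_4\leq CN^8 .
\]
Splitting $\sK$ at $|z|=r\leq\frac12$ shows that $\|E\|_\infty\leq C(\|n\|_2|\log r|^{1/2}+r^{1/3}\|n\|_3)$. With $r=N^{-8}$ we find
\[
N\leq C+CN^{1-\eta}(\log N)^{1/2}.
\]
So $N\leq C$, independently of $T$. Finally, for $t\geq t_0$,
\[
\|E\|_\infty\leq C\|n\|_{5/2}\leq C\|n\|_1^{1/10}\|n\|_3^{9/10}\leq Ce^{-ct}.
\]
This completes the proof of Proposition~\ref{p:field}.

\subsection{Proof of Theorems~\ref{t:free} and~\ref{t:diff}}
We use Proposition~\ref{p:lin} with $\alpha=\theta\lambda$; this $\theta$ does not depend on $R$ or $\tau_0$. For a regular solution starting in $\cB_R$ we have $Y_h'\leq C\tau\|E_h\|_\infty^2Y_h$. By Proposition~\ref{p:field} and Gr\"onwall's lemma, $\|h(t)\|\leq Ce^{-\alpha t}\|h(0)\|$. In particular $T_*=\infty$.

Let $w=h-h'$ be the difference of two such solutions. By \eqref{sources} and \eqref{Poisson},
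\[
Y_w(t)\leq\|w(0)\|^2+C\tau\int_0^te^{2\alpha s}\Big(\|E_h\|_\infty^2\|w\|^2+\|n_w\|_{H^{1/2}}\|w\|\,\|h'\|^2\Big)ds .
\]
Since $\tau\leq\tau_0$, \eqref{lin2} gives $\tau\int_0^te^{2\alpha s}\|n_w\|_{H^{1/2}}^2\leq CY_w(t)$. By Young's inequality and \eqref{lin1},
\[
Y_w(t)\leq2\|w(0)\|^2+C\tau\int_0^t\big(\|E_h\|_\infty^2+\|h'\|^4\big)Y_w\,ds .
\]
As $\tau\int_0^\infty\|h'\|^4\leq C\tau/\lambda\leq C$, Gr\"onwall's lemma proves \eqref{stab} for regular solutions.

In general, we approximate the initial densities in $L^2(M^{-1})$ and $\rho_*$ in $W^{1,p}$ by regular data. The equilibria converge, by \eqref{phi} and uniqueness. The regular solutions are global and uniformly bounded in $L^2(M^{-1})$. By the local theory they converge, uniformly on bounded time intervals, to a global nonnegative strong solution. Both \eqref{stab} and \eqref{Fdecay} pass to the limit. Since $\tau_0$ and $R$ are arbitrary and do not enter \eqref{Fdecay}, both theorems follow.\qed

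\section{The regime of evanescent collisions}\label{s:evan}

\subsection{Proof of Theorem~\ref{t:evan}}
Take $\delta_0=1$ and $\alpha=\theta/\tau$. Let $\Gamma=\tau\delta^{-4}+\tau^2\delta^{-7}$, or $\Gamma=\tau\delta^{-4}$ when $\rho_*\equiv1$. For $K$ large, the assumption on $\delta$ makes $\Gamma R^2$ as small as we wish. By \eqref{Poisson} and \eqref{lin2}, any solution of \eqref{frozen} satisfies
\[
\tau\int_0^te^{2\alpha s}\|E_w\|_\infty^2ds\leq C\,\Gamma\,Y_w(t).
\]
With \eqref{sources} and \eqref{lin1}, this gives $Y_h\leq\|h(0)\|^2+C\Gamma Y_h^2$. Since $\|h(0)\|\leq CR$, continuity yields $Y_h\leq2\|h(0)\|^2$ for all times. For $w=h-h'$ we get in the same way
\[
Y_w\leq\|w(0)\|^2+C\Gamma(Y_h+Y_{h'})Y_w\leq\|w(0)\|^2+\tfrac12Y_w .
\]
Then \eqref{lin1} gives \eqref{stab}. This proof does not use the sign of the data.\qed

\subsection{Passive tracers}
We turn to Theorem~\ref{t:sharp}; in both cases $\tau\to\infty$. From now on $(x,v)$ stands for $(x_1,v_1)$. Let $M_1$ be the one-dimensional Maxwellian, $P_\infty=\rinf M_1$, and
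\[
\cT_F=\pa_t+v\pa_x+F\pa_v-\frac1\tau\pa_v(v+\pa_v),\qquad
F[P]=\delta^{-2}\pa_x^{-1}\Big(\int P\,dv-\rho_*\Big),\qquad F_\infty=F[P_\infty],
\]
where $\pa_x^{-1}$ denotes the mean-free primitive. The function
\[
q(t,v_2)=\exp\big(-\tfrac12(1-e^{-2t/\tau})\big)\sin(e^{-t/\tau}v_2)\,M_1(v_2)
\]
solves the homogeneous Fokker-Planck equation and has integral zero. Therefore
\[
f=P(t,x,v)M_1(v_2)+U(t,x,v)\,q(t,v_2)
\]
solves \eqref{VPFP} as soon as $\cT_{F[P]}P=0$ and $\cT_{F[P]}U=0$. The tracer $U$ feels the field but does not contribute to it. The initial datum is nonnegative if $|U(0)|\leq P(0)$.

The two summands of $f$ are orthogonal in $L^2(M^{-1})$. So if two such solutions start in $\cB_R$ with $U^0(0)=U^\eta(0)$, then for $T\leq\tau$
\begin{equation}\label{lower}
\Lip_R(\tau,\delta)\geq c\,\frac{\|U^\eta(T)-U^0(T)\|_{L^2(M_1^{-1})}}{\|P^\eta(0)-P^0(0)\|_{L^2(M_1^{-1})}} .
\end{equation}
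We shall compare $(P,U)$ with explicit smooth functions $(\bar P,\bar U)$ that have the same initial values, $\bar P$ having mass one. The evolution associated with $\cT_F$ contracts $L^1$, and
\begin{equation}\label{Flip}
\|F[P]-F[\bar P]\|_\infty\leq\delta^{-2}\|P-\bar P\|_1 .
\end{equation}
Hence, by Gr\"onwall's lemma,
\begin{align}
\|(P-\bar P)(t)\|_1&\leq\exp\Big(\delta^{-2}\int_0^t\|\pa_v\bar P\|_1\Big)\int_0^t\|\cT_{F[\bar P]}\bar P\|_1,\label{Perr}\\
\|(U-\bar U)(t)\|_1&\leq\int_0^t\|\cT_{F[P]}\bar U\|_1 .\label{Uerr}
\end{align}
In each case we fix a small $\eta>0$ and prove that $\liminf\Lip_R\geq c/\eta$ along the sequence, with $c$ independent of $\eta$. Constants may depend on $R$ and on derivatives of $\rho_*$. The notation $o(\cdot)$ refers to the limit along the sequence, at fixed $\eta$.

\subsection{Proof of Theorem~\ref{t:sharp}(i)}
Take $P^0=P_\infty$ and $P^\eta(0)=P_\infty+2\pi\eta\cos(2\pi x)M_1$. Applying \eqref{Perr} with $\bar P(t)=P^\eta(0)$ gives $\|P^\eta(t)-P^\eta(0)\|_1\leq C\eta t$ for $t\leq1$. So
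\[
F[P^\eta]=F_\infty+\eta\delta^{-2}\big(\sin2\pi x+O(t)\big).
\]
Fix a nonzero $a_0\in C_c^\infty(\R)$ with $0\leq a_0(v)\leq\frac12P_\infty$ for all $\delta\geq\delta_0$, and $\|a_0\|_{L^2(M_1^{-1})}\leq R/2$. Let $a$ and $\Sigma$ be transported by $\pa_t+v\pa_x+F_\infty\pa_v$, with initial values $a_0(v)$ and $v$. For $t\leq1$, their derivatives up to order two are uniformly bounded on the support of $a$, and $\pa_v\Sigma=1+O(t)$. Let $T\in(0,1]$ and $N=\delta^2/(\eta T)$, and set
\[
\bar U^0=a\,e^{iN\Sigma},\qquad \bar U^\eta=a\,e^{i\Xi},\qquad \Xi=N\Sigma-\frac tT\sin2\pi x .
\]
For $t\leq T$, on the support of $a$,
\[
(\pa_t+v\pa_x+F[P^\eta]\pa_v)\Xi=\frac1T\Big[\big(\sin2\pi x+O(t)\big)\pa_v\Sigma-\sin2\pi x\Big]+O(1)=O(1),
\]
uniformly in $\eta$ and $T$. The same operator applied to $a$ gives $O(\eta)$. The collision terms are $O((1+N^2)/\tau)=o(1)$, because $\delta^4/\tau\to0$. Thus \eqref{Uerr} yields
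\[
\|U^\eta(T)-U^0(T)\|_1\geq\iint a(T)\,\big|1-e^{-i\sin2\pi x}\big|-CT-o(1)\geq c-CT-o(1).
\]
We fix $T$ small, independently of $\eta$. After replacing the tracers by their real or by their imaginary parts, the numerator in \eqref{lower} is bounded below, since it dominates the $L^1$ norm. The denominator is at most $C\eta$, and for small $\eta$ both data lie in $\cB_R$.\qed

\subsection{Proof of Theorem~\ref{t:sharp}(ii)}
Subsequences on which $\delta$ is bounded are covered by (i), so we assume that $\delta\to\infty$. The force $F_\infty$ is odd, $\delta^2F_\infty'=\rinf-\rho_*$, and $\rinf=1+O(\delta^{-2})$. Hence the well is nearly harmonic:
\begin{equation}\label{well}
\delta^2F_\infty(x)=-x+O(\delta^{-2})\qquad\text{for }|x|\leq1/8 .
\end{equation}
A self-interacting cloud in a harmonic well can oscillate rigidly at the frequency of the well; physicists know this as the harmonic-potential theorem \cite{Do}. A tracer inside the cloud oscillates at a slightly different frequency. The resulting beat transfers a small displacement of the cloud to the tracer, in a time of order $\delta^{3/2}$. Collisions need a time of order $\tau\delta^{-2}$ to destroy the cloud, and these two times agree when $\delta=\tau^{2/7}$.

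\smallskip
\emph{Step 1, A cloud with a uniform core.}
Fix $\chi\in C_c^\infty((0,10^{-3}))$ with $\chi\geq0$, and let $y_0>0$ be given by $y_0^2/2=\min\operatorname{supp}\chi$. Define
\[
\beta(z)=\int_\R\chi\Big(z+\frac{u^2}2\Big)du,\qquad
r(y)=\int_\R\beta\Big(\frac{y^2+w^2}2\Big)dw=2\pi\int_{y^2/2}^\infty\chi ,
\]
and normalize $\chi$ so that $\int r=1$. Then $\beta>0$ on $[0,y_0^2/2]$. The function $r$ is supported in $|y|<1/20$, and it is constant on $|y|\leq y_0$, with $r(0)\geq10$. Let $Q$ be the even periodic solution of $-Q''=r-1$ with $Q(0)=0$. For a small fixed $\sigma>0$, and for $|y|\leq\frac12$, set
\[
m=\sigma\delta^{-1/2},\qquad V(y)=\frac{y^2}2+mQ(y),\qquad b(y,w)=z_m\,\beta\Big(\frac{w^2}2+V(y)\Big),
\]
where $z_m=1+O(m)$ ensures $\iint b=1$. For $\delta$ large, $b$ is supported in $\{|y|,|w|\leq1/20\}$, and $\int b\,dw=r+O(m)$. Moreover
\[
V(y)=\tfrac12\omega^2y^2\quad\text{for }|y|\leq y_0,\qquad \omega=\sqrt{1-(r(0)-1)m}.
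\]
We shall observe the solutions at time $T=\pi\delta/(1-\omega)$. It satisfies
\begin{equation}\label{T}
T=O(\delta/m)=O(\delta^{3/2}),\qquad T\Big(\frac1{\delta^2}+\frac{\delta^2}\tau\Big)=O\Big(\frac1{\sqrt\delta}+\frac{\delta^{7/2}}\tau\Big)=o(1).
\end{equation}
In particular $T\leq\tau$ eventually.

\smallskip
\emph{Step 2, Motion of the cloud.}
Let $\eta\leq y_0/10$. For $\xi\in\{0,\eta\}$ define
\[
s=\frac t\delta,\qquad y=x-\xi\cos s,\qquad w=\delta v+\xi\sin s,\qquad
\bar P^\xi=(1-m)P_\infty+m\delta\,b(y,w).
\]
In these coordinates
\begin{equation}\label{coord}
\pa_t+v\pa_x+F\pa_v=\delta^{-1}\big[\pa_s+w\pa_y+(\delta^2F+\xi\cos s)\pa_w\big].
\end{equation}
Since $\delta^{-2}=O(m^4)$, we have $\delta^2F[\bar P^\xi]=\delta^2F_\infty-mQ'(y)+O(m^2)$. By \eqref{well}, on the support of $b$,
\[
\delta^2F[\bar P^\xi]+\xi\cos s=-V'(y)+O(m^2).
\]
Now $(w\pa_y-V'\pa_w)b=0$. So the residual $\cT_{F[\bar P^\xi]}\bar P^\xi$ consists of three terms. In $L^1$, the transport of the cloud contributes $O(m^3/\delta)=O(m/\delta^2)$, its collisions contribute $O(m\delta^2/\tau)$, and $(1-m)(F[\bar P^\xi]-F_\infty)\pa_vP_\infty$ contributes $O(m/\delta^2)$. Besides, $\delta^{-2}\|\pa_v\bar P^\xi\|_1=O(m/\delta)$. By \eqref{Perr} and \eqref{T}, $\|P^\xi-\bar P^\xi\|_1=o(m)$ uniformly on $[0,T]$. With \eqref{Flip}, this gives
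\begin{equation}\label{core}
\delta^2F[P^\xi]+\xi\cos s=-\omega^2y+o(m)\qquad\text{for }|y|\leq y_0,\ t\leq T .
\end{equation}

\smallskip
\emph{Step 3, Motion of the tracer.}
The complex function
\[
\zeta^\xi=e^{i\omega s}\Big(y+\frac{iw}\omega\Big)+\xi
\]
is annihilated by $\pa_s+w\pa_y-\omega^2y\pa_w$. At $t=0$ it equals $x+i\delta v/\omega$, for both values of $\xi$. Fix a smooth nonzero $a$ on $\mathbf C$, supported in $|\zeta|\leq y_0/2$, with $0\leq a\leq\frac12\min_{[0,y_0^2/2]}\beta$. Set
\[
\bar U^\xi=m\delta\,\gamma(\zeta^\xi),\qquad \gamma(\zeta)=a(\zeta)\cos\Big(\frac{\pi\operatorname{Re}\zeta}{2\eta}\Big).
\]
On the support of $\bar U^\xi$ we have $|y+iw/\omega|\leq y_0$. Therefore $|\bar U^\xi|\leq\bar P^\xi$, the support lies in $\{|v|\leq1/\delta\}$, and \eqref{core} applies there. By \eqref{Uerr}, \eqref{coord} and \eqref{T},
\[
\|U^\xi(T)-\bar U^\xi(T)\|_1\leq C_\eta\,mT\Big(\frac{o(m)}\delta+\frac{\delta^2}\tau\Big)=o(m).
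\]
At time $T$ we have $(1-\omega)s=\pi$, so
\[
\zeta^\eta-\zeta^0=\eta\big(1-e^{i(\omega-1)s}\big)+O(m)=2\eta+O(m).
\]
A shift by $2\eta$ changes the sign of the cosine. Thus $|\gamma(\zeta+2\eta)-\gamma(\zeta)|\geq|\gamma(\zeta)|$, while $\int|\gamma|\geq c$ uniformly for small $\eta$. It follows that $U^\eta(T)-U^0(T)$ has $L^1$ norm at least $cm-o(m)$ on the strip $\{|v|\leq1/\delta\}$. By the Cauchy-Schwarz inequality, eventually
\[
\|U^\eta(T)-U^0(T)\|_{L^2(M_1^{-1})}\geq c\,m\sqrt\delta=c\,\sigma .
\]

\smallskip
\emph{Step 4, Conclusion.}
At the initial time,
\[
\|P^\eta(0)-P^0(0)\|_{L^2(M_1^{-1})}\leq C\eta\,m\sqrt\delta=C\eta\sigma .
\]
Both initial data are probability densities within distance $C\sigma$ of $\finf$, with $C$ independent of $\eta$ and $\sigma$. We fix $\sigma$ so that they belong to $\cB_R$. Then \eqref{lower} gives $\liminf\Lip_R\geq c/\eta$, and $\eta$ is arbitrarily small.\qed

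\end{document}
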